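# Ott–Antonsen attractiveness for finite parameter-dependent networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ott–Antonsen (OA) manifold attracts infinite populations of sinusoidally coupled oscillators, including parameter-dependent ones such as theta neurons. The standard mean-field estimate transfers this property to $N$ oscillators only for times of order $\log N$. For how long does the manifold attract a finite network? We prove that the answer is of order $N$. With high probability, and for all bounded inputs at once, $N$ theta neurons with Lorentzian currents obey the OA equations on $[0,T]$ up to a decaying transient and an error $O(\sqrt{T/N})$. The same holds for Kuramoto and Winfree oscillators, with an extra factor $\log(eN/T)$ for Lorentzian frequencies. The rate is optimal, since an input of amplitude $O(T^{-1/2})$ attains it. As a consequence, finite networks of quadratic integrate-and-fire neurons follow the attractors of their firing-rate equations for times proportional to $N$, at any coupling strength. We also treat general parameter distributions and several distributed parameters.

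> Reduced equations for oscillator populations are derived for infinitely many units. They are then used to predict the long-term behavior of finite networks. Existing attractiveness proofs do not justify this step, because they let the network size tend to infinity before the time does. Here we keep the network finite. An input of duration $T$ can exploit only about $T$ features of a random population. Hence the reduction survives as long as $T$ is small compared with the number of oscillators, and in general no longer.

## I. Introduction

We consider $N$ phase oscillators with individual parameters $\eta_j$,

$$\dot\theta_j=\Omega(\eta_j,t)+\operatorname{Im}\big[H(\eta_j,t)e^{-i\theta_j}\big].\tag{1}$$

The frequency $\Omega$ and the field $H$ may depend on the state of the network. For $\Omega=\eta$, $H$ independent of $\eta$, and $N=\infty$, Ott and Antonsen found an invariant manifold and showed that it attracts the order parameters [1]. Pietras and Daffertshofer [2] extended this to parameter-dependent systems. Their main application was the Lorentzian ansatz of Montbrió, Pazó, and Roxin [3] for quadratic integrate-and-fire (QIF) neurons.

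The infinite-size theory has since been sharpened. Dietert and Fernandez proved global attraction for suitably analytic data [4]. Engelbrecht and Mirollo showed that attraction holds only in a weak sense [5]. Cestnik, Pikovsky, and Pietras described the transients exactly for Lorentzian heterogeneity [6].

Much less is known for finite $N$, a problem emphasized by Strogatz [7]. The mean-field limit [8] has an error of order $e^{Ct}/\sqrt N$, which is useful only for $t\lesssim\log N$. Longer times have been reached at strong coupling [9], and near stable states of noisy oscillators [10] and of Vlasov equations [11]. Finite-size fluctuations have been modeled in [12], and finite-size unstable manifolds have been related to the OA manifold in [13]. We know of no theorem that establishes OA attractiveness beyond logarithmic times for general dynamics.

We prove such a theorem and show that its time scale is optimal. Tracking a single infinite-size trajectory would be hopeless if that trajectory is chaotic. We therefore compare the network with the OA solution driven by *the network's own input*. This requires a law of large numbers that is uniform over inputs. Holding [14] used such laws for diffusing particles on bounded time intervals, and Vapnik–Chervonenkis (VC) dimensions of linear control systems were studied in [15]. Our new ingredient is that the relevant dimension for (1) grows only linearly with time.

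## II. Finite parameter-dependent systems

Let

$$\Omega=\Omega_0(t)+\eta\,\Omega_1(t),\qquad H=H_0(t)+\eta H_1(t),$$

with $\Omega_0,\Omega_1$ real. We call these four measurable functions of time the *input*. Fix $\Lambda\ge1$. We consider two classes of inputs, each with an exponent $\rho$.

- **(K)** All four functions are bounded by $\Lambda$, and $\Omega_1-|H_1|\ge1/\Lambda$. This includes the Kuramoto–Sakaguchi and Winfree models. Here $\rho=1$.
- **(Θ)** Theta neurons: $\Omega=\eta+I(t)+1$ and $H=i(\eta+I(t)-1)$, with $|I|\le\Lambda$. Here $\rho=1/2$.

The pairs $X_j=(\eta_j,\theta_j(0))$ are independent and identically distributed. The parameter has density $g$. The initial phase is independent of it and has an arbitrary law $\mu$, possibly a point mass.

For a function $f$ of $X$, we write $Pf$ for its expectation and $P_Nf=N^{-1}\sum_jf(X_j)$. Once the input is given, $\theta(t)$ is such a function, and the order parameters are $z_n(t)=P_Ne^{in\theta(t)}$. If the input depends on the sample, $P$ refers to an independent test oscillator that receives the same input.

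Put $H^\#=H_0^*+\eta H_1^*$, which equals $H^*$ for real $\eta$. The OA solution is

$$\partial_t\alpha=i\Omega\alpha+\tfrac12\big(H-H^\#\alpha^2\big),\qquad \alpha(\eta,0)=0,\tag{2}$$

with order parameters $Z_n(t)=\int\alpha^ng\,d\eta$. If $g$ is Lorentzian with center $\eta_0$ and half-width $\Delta$, then $Z_n=Z^n$. Here $Z(t)=\alpha(\eta_*,t)$ solves the single equation (2) at $\eta_*=\eta_0+i\Delta$.

Unless stated otherwise, $N\ge3$ and $\log N\le T\le N$. Positive constants $c,C$ may change from line to line. They never depend on $N$, $T$, $\mu$, or the input.

**Theorem 1.** *Let $g$ be Lorentzian. With probability at least $1-e^{-T}$, the bound*

$$|z_n(t)-Z(t)^n|\le Cn\,\big(e^{-ct}+\varepsilon\big)\tag{3}$$

*holds simultaneously for all inputs in the class, all $t\in[0,T]$, and all $n\ge1$. Here*

$$\varepsilon=\sqrt{T/N}\ \text{ for (Θ)},\qquad \varepsilon=\sqrt{T/N}\,\log(eN/T)\ \text{ for (K)}.$$

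The exceptional event does not depend on the input. Hence (3) covers every feedback that keeps the input in its class, whether instantaneous, delayed, or adaptive. The proof rests on two lemmas.

### Contraction at complex parameters

The flow of (2) consists of Möbius maps [16]. Write $\alpha=p/q$, where $\mathbf v=(p,q)^\top$ solves

$$\dot{\mathbf v}=\frac12\begin{pmatrix}i\Omega&H\\H^\#&-i\Omega\end{pmatrix}\mathbf v.\tag{4}$$

The propagator $M(\eta,t)$ is entire in $\eta$ and has determinant one. Set

$$\varphi_t(\eta,w)=\frac{M_{11}w+M_{12}}{M_{21}w+M_{22}}.$$

Then $\alpha=\varphi_t(\eta,0)$, and $e^{i\theta(t)}=\varphi_t(\eta,e^{i\theta(0)})$ for real $\eta$.

**Lemma 1.**

*(a) For $t\le T$ and all complex $\eta$, $\|M(\eta,t)\|\le\exp[CT(1+|\eta|)^\rho]$.*

*(b) For $\operatorname{Im}\eta\ge0$, $\varphi_t$ maps the closed unit disc into itself. For $\operatorname{Im}\eta>0$, the image has diameter at most $2(1+\gamma)^{-\lfloor t\rfloor}$, and for $t\ge1$ it lies in $\{|w|^2\le1-\gamma\}$. The constant $\gamma=\gamma(\eta,\Lambda)>0$ is locally uniform in $\eta$.*

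Part (b) is the classical Weyl-disc argument; compare [5,6].

*Proof.* In case (K), part (a) is Gronwall's inequality. In case (Θ), $\chi=(p+q)/2$ satisfies

$$\dot\chi=\tfrac i2(p-q),\qquad\ddot\chi=-(\eta+I)\chi,\qquad|\mathbf v|^2=2\big(|\chi|^2+|\dot\chi|^2\big).\tag{5}$$

With $L^2=1+|\eta|+\Lambda$, the energy $L^2|\chi|^2+|\dot\chi|^2$ grows at rate at most $2L$. Hence $\|M\|\le Le^{Lt}$, which gives (a).

For (b), let $Q=|q|^2-|p|^2$. By (4),

$$\dot Q=(\operatorname{Im}\eta)\,\mathbf v^*S\mathbf v,\qquad S=\begin{pmatrix}\Omega_1&-iH_1\\iH_1^*&\Omega_1\end{pmatrix}\ge0.$$

So $Q\ge0$ is preserved, which is the invariance of the disc. For $\operatorname{Im}\eta>0$ we claim that

$$Q(s+1)-Q(s)\ge\gamma\max_{[s,s+1]}|\mathbf v|^2.\tag{6}$$

In case (K), $S\ge1/\Lambda$, and $|\mathbf v|$ varies by a bounded factor on a unit interval. In case (Θ), $\mathbf v^*S\mathbf v=4|\chi|^2$. Then (6) follows from (5) and the inequality $\max(|\chi|^2+|\dot\chi|^2)\le C\int(|\chi|^2+|\ddot\chi|^2)$ on a unit interval.

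For a solution starting in the disc, (6) gives $Q(t)\ge\gamma|q(t)|^2$ when $t\ge1$. This means $|p/q|^2\le1-\gamma$.

Next take the solution with $\mathbf v(t)=(1,0)^\top$, so that $\mathbf v(0)=(M_{22},-M_{21})^\top$. By (6), $-Q(s)\ge(1+\gamma)(-Q(s+1))$ for $s+1\le t$. Therefore

$$|M_{22}|^2-|M_{21}|^2\ge(1+\gamma)^{\lfloor t\rfloor}.$$

The left-hand side is the reciprocal of the radius of the image disc. ∎

### Sampling, uniformly over inputs

For real $\eta$, take $\theta(0)\in[-\pi,\pi)$ and $\mathbf v(0)=(e^{i\theta(0)/2},e^{-i\theta(0)/2})^\top$. Then $q=p^*$ and $\theta=2\arg p$. Fix a measurable function $\lambda$ with $1\le\lambda(\eta)\le1+|\eta|$, and define

$$\psi(t)=\arg\big[\lambda\operatorname{Re}p(t)+i\operatorname{Im}p(t)\big]\pmod{2\pi}.$$

In this section $\lambda=1$, so that $\psi=\theta/2$. Section III uses another choice.

Let $g_k$ be the probability of the shell $2^k\le1+|\eta|<2^{k+1}$, and put

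$$\varepsilon_g=\sqrt{T/N}+\sum_{k\ge0}\min\Big\{g_k,\ \sqrt{2^{\rho k}g_k\,T/N}\Big\}.\tag{7}$$

**Lemma 2.** *Let $X$ have any law. With probability at least $1-e^{-T}$, the following holds. For every input and every $t\le T$ there is a function $\tilde\psi$ of $X$, everywhere within $1/N$ of $\psi(t)$, such that*

$$\big|(P_N-P)\mathbf 1\{\eta\in\mathcal J,\ \tilde\psi\in\mathcal A\}\big|\le C\varepsilon_g\tag{8}$$

*for all intervals $\mathcal J$ and all arcs $\mathcal A$.*

We use three standard facts [17,18].

1. The positivity sets of a $d$-dimensional real function space have VC dimension at most $d$. Boolean combinations of a bounded number of such sets and of intervals have dimension $O(d)$.
2. A class of VC dimension $d$, contained in a set of probability $a$, satisfies $\mathbb E\sup|P_N-P|\le C\sqrt{da/N}$.
3. Suppose that changing one $X_j$ changes a statistic by at most $b$. Then it exceeds its mean by $x$ with probability at most $\exp(-2x^2/Nb^2)$, and likewise for the lower tail.

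*Proof.* Work on shell $k$ and let $R=2^{k+1}$. By Lemma 1(a), $\|M\|\le e^{C_1TR^\rho}$ on the complex disc $|\eta|\le2R$. In

$$p=M_{11}e^{i\theta(0)/2}+M_{12}e^{-i\theta(0)/2},$$

replace $M_{11}$ and $M_{12}$ by their Taylor polynomials in $\eta$ of degree less than $d$. Call the result $\tilde p$. Cauchy's estimates give

$$|\tilde p-p|\le2^{2-d}e^{C_1TR^\rho}\qquad(|\eta|\le R).$$

Since $\det M=1$, we have $\|M^{-1}\|=\|M\|$, and so $|p|\ge e^{-C_1TR^\rho}$. The relative error in $\lambda\operatorname{Re}p+i\operatorname{Im}p$ is thus at most $R\,2^{2-d}e^{2C_1TR^\rho}$. This is below $e^{-T}/2$ for

$$d=\lceil C_2TR^\rho\rceil.$$

Hence $\tilde\psi=\arg[\lambda\operatorname{Re}\tilde p+i\operatorname{Im}\tilde p]$ is within $e^{-T}\le1/N$ of $\psi(t)$.

Whatever the input and the time, $\lambda\operatorname{Re}\tilde p$ and $\operatorname{Im}\tilde p$ lie in one real space of dimension at most $4d$. It is spanned by the functions $\eta^l\cos(\theta(0)/2)$ and $\eta^l\sin(\theta(0)/2)$ with $l<d$, and by their products with $\lambda$.

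A sector of the plane is a Boolean combination of a bounded number of half-planes. By fact 1, the events in (8), restricted to the shell, therefore belong to a fixed class of VC dimension $O(2^{\rho k}T)$.

Let $D_k$ be the supremum of $|P_N-P|$ over this class. Fact 2 and the trivial bound $\mathbb ED_k\le2g_k$ give $\mathbb E\sum_kD_k\le C\varepsilon_g$. Changing one $X_j$ affects at most two of the $D_k$, each by at most $1/N$. Fact 3 with $x=\sqrt{2T/N}$ completes the proof. ∎

A function of bounded variation is a superposition of indicators of intervals. With $\|\cdot\|_{BV}$ denoting supremum plus total variation, (8) therefore implies

$$\big|(P_N-P)[W(\eta)\Phi(\tilde\psi)]\big|\le C\varepsilon_g\|W\|_{BV}\|\Phi\|_{BV}.\tag{9}$$

*Proof of Theorem 1.* Take $W=1$ and $\Phi(\psi)=e^{2in\psi}$ in (9). Replacing $\tilde\psi$ by $\psi$ costs $O(n/N)$, so

$$\big|z_n(t)-Pe^{in\theta(t)}\big|\le Cn\,\varepsilon_g.\tag{10}$$

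For a Lorentzian, $g_k\le C2^{-k}$. Summing (7) gives $\varepsilon_g\le C\varepsilon$ in both classes.

The function $\varphi_t(\cdot,w)^n$ is bounded and holomorphic on the closed upper half-plane, and $g$ is the Poisson kernel at $\eta_*$. Hence

$$\int\varphi_t(\eta,w)^ng(\eta)\,d\eta=\varphi_t(\eta_*,w)^n.\tag{11}$$

By Lemma 1(b), the right-hand side is within $Cne^{-ct}$ of $Z(t)^n$. Averaging over the initial phase and using (10) proves (3). ∎

Lemma 2 does not require independence of $\eta$ and $\theta(0)$. So (10) also transfers to finite networks the attraction results for $\eta$-dependent initial densities in [1,2,4].

## III. Finite networks of QIF and theta neurons

We now couple the neurons through their spikes:

$$\dot V_j=V_j^2+\eta_j+Js+I_0(t),\qquad\tau\dot s=-s+\frac1N\sum_{j,k}\delta(t-t_j^k).\tag{12}$$

At each spike time $t_j^k$, the voltage $V_j$ passes from $+\infty$ to $-\infty$. The currents $\eta_j$ are Lorentzian and $I_0$ is bounded and measurable. The constants $J\in\mathbb R$, $\tau>0$, and $s(0)\ge0$ are fixed. The substitution $V=\tan(\theta/2)$ gives theta neurons with $I=Js+I_0$.

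**Theorem 2.** *With probability at least $1-C(\log N)/T$, there is a solution on $[0,T]$ of*

$$\dot r=\frac\Delta\pi+2rv,\qquad\dot v=v^2-\pi^2r^2+\eta_0+J\sigma+I_0+\xi(t),\qquad\tau\dot\sigma=-\sigma+r,\tag{13}$$

*which stays in a fixed bounded set and satisfies*

$$|\xi(t)|+|s(t)-\sigma(t)|+\Big|z_1(t)-\frac{i-U(t)}{i+U(t)}\Big|\le C\Big(e^{-ct}+\sqrt{T/N}\Big),$$

*where $U=v+i\pi r$.*

For $\xi=0$, (13) is the firing-rate model of [3] with exponential synapses [19]. The finite network thus solves that model up to a small additional current.

*Proof.* Let $\lambda(\eta)=\sqrt{\max(\eta,1)}$.

*Step 1: the input is bounded.* With probability $1-O(1/N)$, all $\eta_j\le N^2$. Truncating $\lambda$ there changes its mean by $O(1/N)$ and leaves a variance $O(\log N)$. By Chebyshev's inequality,

$$|(P_N-P)\lambda|\le C\sqrt{T/N}\tag{14}$$

with probability at least $1-C(\log N)/T$.

Spikes are zeros of $\chi$ in (5). By Sturm comparison, a neuron with $\eta+I\le L$ spikes at most $1+\sqrt{\max(L,0)}/\pi$ times in a unit interval. Under (14), the running maximum $\bar s$ of $s$ therefore obeys $\bar s\le C(1+\sqrt{\bar s})$. So spikes do not accumulate, and $|I|\le\Lambda$ for a deterministic $\Lambda$.

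From now on we also assume the events of Theorem 1 and of Lemma 2 for this $\Lambda$ and $\lambda$.

Define $U=i(1-Z)/(1+Z)$. Equation (2) becomes $\dot U=U^2+\eta_*+I$, and $U$ is bounded. Define $U_w$ in the same way from $\varphi_t(\eta_*,w)$. By (11), a test neuron started at $e^{i\theta(0)}=w$ has a Lorentzian voltage, with center $\operatorname{Re}U_w$ and half-width $\operatorname{Im}U_w$. Lemma 1(b) gives

$$|U_w|\le C,\qquad|U_w-U|\le Ce^{-ct}\qquad(t\ge1).\tag{15}$$

*Step 2: sampling the spike count.* Let $\nu$ be the number of spikes of a neuron in $(t_1,t_2]$, where $1\le t_1\le t_2\le\min(t_1+1,T)$. The angle $\psi$ satisfies $\tan\psi=V/\lambda$, and hence

$$\dot\psi=\lambda+\lambda^{-1}(\eta+I-\lambda^2)\cos^2\psi.$$

Let $\bar\psi\in[-\pi/2,\pi/2)$ represent $\psi$ modulo $\pi$. For $\eta>-\Lambda$ we use the identity

$$\pi\nu=\lambda\,(t_2-t_1)+\int_{t_1}^{t_2}\frac{\eta+I-\lambda^2}{\lambda}\cos^2\psi\,dt-\bar\psi(t_2)+\bar\psi(t_1).$$

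For $\eta\le-\Lambda$, the function $\chi$ has at most one zero, so that

$$\nu=\mathbf 1\{\cos\psi(t_2)\le0\}-\mathbf 1\{\cos\psi(t_1)\le0\}.$$

The term $\lambda\mathbf 1\{\eta>-\Lambda\}=\lambda-\mathbf 1\{\eta\le-\Lambda\}$ is controlled by (14) and (8). Every other term or integrand has the form $W(\eta)\Phi(\psi(t))$, with bounded $BV$ norms. Moreover, $\Phi$ is Lipschitz apart from possible jumps at $\pm\pi/2$.

Replacing $\psi$ by $\tilde\psi$ costs $O(1/N)$, except when $\tilde\psi$ is within $1/N$ of a jump. That event implies $|V(t)|\ge\cot(2/N)$, so its $P$-probability is $O(1/N)$ by (15). Its $P_N$-probability is $O(\sqrt{T/N})$ by (8). Now (9) yields

$$|(P_N-P)\nu|\le C\sqrt{T/N}.\tag{16}$$

*Step 3: the expected spike count.* Let $O_L$ be the time in $[t_1,t_2]$ during which $|V|>L$. A passage through infinity takes time $(2+o(1))/L$ as $L\to\infty$. Hence $LO_L/2\to\nu$ almost surely.

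If $L^2\ge2(|\eta|+\Lambda)$, each passage takes at most $4/L$, and at most $\nu+2$ passages meet the interval. Otherwise $LO_L\le L<\sqrt{2(|\eta|+\Lambda)}$. In both cases $LO_L\le C(1+\sqrt{|\eta|})$, which is integrable.

The Lorentzian tail satisfies $\tfrac L2P(|V|>L\mid w)\to\operatorname{Im}U_w/\pi$. Dominated convergence and (15) give

$$P\nu=\int_{t_1}^{t_2}r\,dt+O(e^{-ct_1}),\qquad r=\operatorname{Im}U/\pi.\tag{17}$$

*Step 4: closing the equations.* Let $\tau\dot\sigma=-\sigma+r$ with $\sigma(0)=s(0)$. Then $s-\sigma$ is the convolution of $\tau^{-1}e^{-t/\tau}$ with the difference between the mean spike train and $r\,dt$.

Split time into unit intervals. The first contributes $O(e^{-t/\tau})$ by Step 1. On each of the others, integrate by parts and use (16) and (17). Summing gives

$$|s-\sigma|\le C\big(e^{-ct}+\sqrt{T/N}\big).$$

With $\xi=J(s-\sigma)$, the equation for $U$ turns into (13). The bound on $z_1$ is Theorem 1. ∎

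## IV. General parameter distributions

Neither the Lorentzian shape nor analyticity of $g$ is needed.

**Theorem 3.** *Let $g$ be any probability density. There is a function $\beta(t)\to0$, depending only on $g$ and the class, such that with probability at least $1-e^{-T}$,*

$$|z_n(t)-Z_n(t)|\le n\,[\beta(t)+C\varepsilon_g]$$

*for all inputs, all $t\le T$, and all $n\ge1$. Moreover, $\varepsilon_g\to0$ as $T/N\to0$. If $\int|\eta|^ag\,d\eta<\infty$ for some $a>\rho$, then $\varepsilon_g\le C\sqrt{T/N}$.*

*Proof.* The statements on $\varepsilon_g$ follow from (7), by dominated convergence and by $g_k\le C2^{-ak}$. In view of (10), it remains to treat the infinite population. For this we use Poisson smoothing, as in the value-distribution theory of Breimesser and Pearson [20].

Let $f=\varphi_t(\cdot,w)^n-\varphi_t(\cdot,0)^n$, and let $g^y$ be the convolution of $g$ with the centered Lorentzian of half-width $y$. Then $\int fg^y\,d\eta=\int f(x+iy)g(x)\,dx$. Lemma 1(b) gives

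$$\Big|\int fg\,d\eta\Big|\le2\|g-g^y\|_1+2n\int\big(1+\gamma(x+iy,\Lambda)\big)^{-\lfloor t\rfloor}g(x)\,dx.$$

Let $\beta(t)$ be the infimum over $y>0$ of the right-hand side with $n=1$. Letting first $t\to\infty$ and then $y\to0$ shows that $\beta(t)\to0$. ∎

## V. Applications

### A. Attractors of the reduced equations

Let $g$ be Lorentzian, and let the input be a Lipschitz function of finitely many $z_n$. Examples are the Kuramoto–Sakaguchi model, and the Winfree and theta models with pulses that are trigonometric polynomials. By Theorem 1, we may replace $z_n$ by $Z^n$ in (2) at a small cost. Then $y=Z$ satisfies

$$\dot y=F(y)+\xi(t),\qquad|\xi(t)|\le C(e^{-ct}+\varepsilon),\tag{18}$$

where $F$ is the usual closed OA vector field. For constant $I_0$, Theorem 2 gives (18) for $y=(r,v,\sigma)$.

**Corollary.** *Let $\mathcal A$ be a compact, asymptotically stable invariant set of $F$. Let $\mathcal K$ be a compact subset of its basin, and let $\delta>0$. There are $\kappa,t_*>0$, independent of $N$, with the following property. If (18) holds with $T\le\kappa N$, and $y(t_0)\in\mathcal K$ for some $t_0\ge t_*$, then*

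$$\operatorname{dist}(y(t),\mathcal A)\le\delta\qquad(t_0+t_*\le t\le T).$$

*If $\mathcal A$ is exponentially stable, the distance is also at most $C(e^{-c(t-t_0)}+\varepsilon)$.*

*Proof.* Decrease $\delta$ and enlarge $\mathcal K$ so that $\mathcal K$ contains the closed $\delta$-neighborhood of $\mathcal A$. Choose $t_1$ such that the flow of $F$ maps $\mathcal K$ into the $\delta/2$-neighborhood at all times $\ge t_1$.

Over an interval of length $2t_1$, Gronwall's inequality keeps $y$ within $C\sup|\xi|$ of the exact trajectory. This is below $\delta/2$ if $t_*\ge t_1$ is large and $\kappa$ is small. Thus $y$ lies in the $\delta$-neighborhood on $[t_0+t_1,t_0+2t_1]$. Restart at $t_0+t_1$ and iterate.

In the exponentially stable case, take $\delta$ small and $t_1$ so large that the flow halves distances to $\mathcal A$. Successive distances then obey $d_{k+1}\le d_k/2+C\sup|\xi|$, with the supremum taken over step $k$. Summing this recursion gives the claim. ∎

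The set $\mathcal A$ may be a fixed point, a limit cycle, or a chaotic attractor. With $T=\kappa N$, the failure probability is $e^{-\kappa N}$ for smooth coupling and $O((\log N)/N)$ for (12).

### B. Shear, degree heterogeneity, and non-local coupling

The remaining settings of [2] have several distributed parameters:

$$\dot\theta=\omega+\Omega(\eta,t)+\operatorname{Im}\big[H(\eta,t)e^{-i\theta}\big],\qquad\eta\in[-1,1]^m.$$

Let $\Omega$ and $H$ be affine in $\eta$, with coefficients bounded by $\Lambda$. Let $\omega$ have a density $g$ and be independent of $(\eta,\theta(0))$. After rescaling, this covers bounded shear and annealed networks with bounded normalized degrees. It also covers rings with trigonometric coupling kernels, for instance with $\eta=(\cos x,\sin x)$.

For fixed $\eta$, the system is of class (K) in the parameter $\omega$. The proof of Theorem 3 therefore gives attraction of the infinite population. The finite network inherits it by the following result.

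**Theorem 4.** *Fix $n$ and a bounded measurable weight $W(\eta)$. If $T(\log N)^{m+3}/N\to0$, then*

$$\sup_{\rm inputs}\ \sup_{1\le t\le T}\big|(P_N-P)[W(\eta)e^{in\theta(t)}]\big|\to0\quad\text{in probability}.$$

*Proof.* We may restrict the observable to $B=\{|\omega|\le R,\ g(\omega)\le R\}$. The remainder is at most $C(P_N+P)(B^c)$, whose mean vanishes as $R\to\infty$.

Divide $[0,t]$ into $\lceil t\rceil$ steps of length between $1/2$ and $1$. Each lifted one-step map $G(\omega,\eta,\theta)$ increases in $\theta$. By the variational equation, $\partial_\omega G\ge c$.

The periodic function $G-\theta$ is holomorphic and uniformly bounded on a fixed complex neighborhood of $[-R-1,R+1]\times[-1,1]^m\times\mathbb R$. Bounded holomorphic functions of $k$ variables have $\delta$-entropy $O(\log^{k+1}(1/\delta))$ on compact subsets [21]. So the one-step maps contain a $cN^{-2}$-net of cardinality at most $\exp[C(\log N)^{m+3}]$.

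With $h=N^{-2}$, each $G$ has a net element $\hat G$ such that

$$\hat G(\omega-h,\eta,\theta)\le G(\omega,\eta,\theta)\le\hat G(\omega+h,\eta,\theta).$$

By monotonicity in $\theta$, these inequalities survive composition:

$$\hat\Theta(\omega-h)\le\theta(t)\le\hat\Theta(\omega+h).$$

Here $\hat\Theta$ is one of at most $\exp[CT(\log N)^{m+3}]$ compositions of net elements.

Each $\hat\Theta$ increases in $\omega$, by at most $CT$ over $[-R-1,R+1]$. Hence the gap

$$\Gamma=\mathbf 1_B\min\{2,\ \hat\Theta(\omega+h)-\hat\Theta(\omega-h)\}$$

satisfies $P\Gamma\le ChT\le C/N$. On $B$ we have $|e^{in\theta(t)}-e^{in\hat\Theta(\omega)}|\le n\Gamma$.

Apply Hoeffding's inequality and a union bound to the functions $\Gamma$ and $\mathbf 1_BWe^{in\hat\Theta}$. The supremum on $B$ is then $O\big(\sqrt{T(\log N)^{m+3}/N}\big)$, with probability at least $1-e^{-T}$. ∎

## VI. Escape dynamics

We now show that the growth of the error with $T$ is real. Consider either $\dot\theta=\eta-u(t)\sin\theta$ or theta neurons with $I=u(t)$. Let $g$ be bounded below on some interval of positive $\eta$, and let the initial phases be uniform. The infinite population then lies exactly on the OA manifold, so that $Pe^{in\theta(t)}=Z_n(t)$.

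**Theorem 5.** *Let $\Phi$ be a nonconstant real trigonometric polynomial. There are $c,C,T_0>0$ such that the following holds for $T_0\le T\le N$. With probability at least $1-e^{-cT}$, some input with $|u|\le CT^{-1/2}$ satisfies*

$$|(P_N-P)\Phi(\theta(T))|\ge c\sqrt{T/N}.$$

We use the Sudakov minoration for Bernoulli processes [22]. Suppose $K$ vectors $x\in\mathbb R^N$ have entries bounded by $b$ and mutual Euclidean distances at least $a$. For independent random signs $\varsigma_j$,

$$\mathbb E\max_x\sum_j\varsigma_jx_j\ge c\min\{a\sqrt{\log K},\ a^2/b\}.\tag{19}$$

*Proof.* We construct exponentially many weak inputs with well-separated responses.

*Step 1: a common form.* For the first model, put $\omega=\eta$ and $\vartheta=\theta$. For theta neurons with $\eta>0$, put $\omega=2\sqrt\eta$ and $\vartheta=2\arctan(V/\sqrt\eta)$. In both cases

$$\dot\vartheta=\omega+u(t)R(\omega,\vartheta),$$

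with $R=-\sin\vartheta$ or $R=(2/\omega)(1+\cos\vartheta)$, respectively.

Choose a compact interval $\mathcal J\subset(0,\infty)$ such that $(\omega,\vartheta(0))$ has a density bounded below for $\omega\in\mathcal J$. Let $\|\cdot\|$ be the $L^2(P)$ norm restricted to this event. Write $\Phi(\theta)=G(\omega,\vartheta)$. The function $G$ is smooth, and it is analytic and nonconstant in $\vartheta$.

Set $\ell=2\pi/|\mathcal J|$, and choose $0<h\le\ell$ with $h\max\mathcal J\le\pi$. Let $L=\lfloor T/\ell\rfloor$ and $A=\delta/\sqrt L$, where $\delta\le1$ is fixed below. For $\mathbf e\in\{\pm1\}^L$, let $u=Ae_k$ on $[k\ell,k\ell+h)$ for $0\le k<L$, and let $u=0$ elsewhere. Denote the resulting function $\Phi(\theta(T))$ by $f_{\mathbf e}$, and the unforced one by $f_0$.

*Step 2: linearization.* The shifts $y_k=\vartheta(k\ell)-\vartheta(0)-\omega k\ell$ obey

$$y_{k+1}=y_k+Ae_k\zeta_k(y_k)+O(A^2),\qquad\zeta_k(y)=\int_0^hR\big(\omega,\vartheta(0)+y+\omega k\ell+\omega s\big)\,ds.$$

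The $\zeta_k$ are uniformly bounded and Lipschitz. For uniformly random $\mathbf e$, the sequence $y_k$ is a martingale with increments $O(A)$, plus an error $O(\delta^2)$. Thus $\mathbb E_{\mathbf e}y_k^4\le C\delta^4$. Orthogonality of martingale increments gives

$$\mathbb E_{\mathbf e}\Big|y_L-A\sum_ke_k\zeta_k(0)\Big|^2\le CA^2\sum_k\mathbb E_{\mathbf e}y_k^2+C\delta^4\le C\delta^4.$$

Define the linear map

$$\mathcal L\mathbf e=A\,\partial_\vartheta G(\omega,\vartheta(0)+\omega T)\sum_ke_k\zeta_k(0).$$

Taylor's formula yields $\mathbb E_{\mathbf e}\|f_{\mathbf e}-f_0-\mathcal L\mathbf e\|^2\le C\delta^4$. By Markov's inequality, at least half of all sign vectors satisfy

$$\|f_{\mathbf e}-f_0-\mathcal L\mathbf e\|\le C\delta^2.\tag{20}$$

*Step 3: separation.* For any real vector $\mathbf x$, we can write $\sum_kx_k\zeta_k(0)=B_0+\operatorname{Re}(B_1e^{i\vartheta(0)})$. The coefficients depend on $\omega$, and the choice of $h$ ensures

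$$|B_1|\ge c\,\Big|\sum_kx_ke^{i\omega k\ell}\Big|.$$

Since $\partial_\vartheta G(\omega,\cdot)$ has finitely many zeros, the quadratic form

$$\int_0^{2\pi}|\partial_\vartheta G(\omega,\vartheta+\phi)|^2\,\big|B_0+\operatorname{Re}(B_1e^{i\vartheta})\big|^2\,d\vartheta$$

is positive definite in $(B_0,B_1)$. By compactness, this holds uniformly in $\omega\in\mathcal J$ and $\phi$. Parseval's identity on $\mathcal J$ then gives

$$\|\mathcal L\mathbf x\|^2\ge cA^2\sum_kx_k^2.$$

A Hamming ball of radius $L/4$ contains at most $2^Le^{-L/8}$ sign vectors. We can thus select $\tfrac12e^{L/8}$ vectors that satisfy (20) and differ pairwise in more than $L/4$ places. For these,

$$\|f_{\mathbf e}-f_{\mathbf e'}\|\ge c\delta-C\delta^2=:d_0.$$

Fix $\delta$ so small that $d_0>0$.

*Step 4: minoration.* Keep $K=\lfloor e^{c_1T}\rfloor$ of the selected vectors. By Hoeffding's inequality, a given pair violates $P_N(f_{\mathbf e}-f_{\mathbf e'})^2\ge d_0^2/2$ with probability at most $e^{-c_2N}$. For small $c_1$ and $T\le N$, no pair violates it with probability at least $1/2$.

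On this event, apply (19) to the vectors $(f_{\mathbf e}(X_j))_j$, with $a=d_0\sqrt{N/2}$. The expected maximum is at least $c\sqrt{NT}$. Off this event it is nonnegative. The desymmetrization inequality [17, Lemma 2.3.6] now gives

$$\mathbb E\max_{\mathbf e}|(P_N-P)f_{\mathbf e}|\ge\frac1{2N}\,\mathbb E\max_{\mathbf e}\Big|\sum_j\varsigma_j\big(f_{\mathbf e}(X_j)-Pf_{\mathbf e}\big)\Big|\ge c\sqrt{\frac TN}-\frac C{\sqrt N}.$$

For $T\ge T_0$, the last term can be absorbed. Fact 3 of Section II supplies the stated probability. ∎

For Lorentzian $g$, the network actually leaves the manifold $z_2=z_1^2$, and not merely one trajectory on it. Let $Z_*$ be the fixed point of the unforced equation for $Z$. By Lemma 1(b) and continuous dependence on the input, $Z(T)\to Z_*$ as $T\to\infty$, uniformly over $|u|\le CT^{-1/2}$. With $E_n=z_n-Z^n$,

$$z_2-z_1^2=(E_2-2Z_*E_1)-2(Z-Z_*)E_1-E_1^2.$$

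Apply Theorem 5 to $\Phi=\operatorname{Re}(e^{2i\theta}-2Z_*e^{i\theta})$ at $T=\kappa N$. The first term has modulus at least $c\sqrt\kappa$. The second vanishes as $N\to\infty$. The third is $O(\kappa\log^2(e/\kappa))$ by Theorem 1.

Hence, for small fixed $\kappa$ and large $N$, with high probability an input of amplitude $O(N^{-1/2})$ produces

$$|z_2-z_1^2|\ge\tfrac c2\sqrt\kappa\qquad\text{at time }\kappa N.$$

## VII. Discussion and conclusion

Theorems 1, 3, and 5 determine the lifetime of OA attractiveness in a finite network. For the models of Section VI, the error after the initial transient vanishes uniformly over bounded inputs if and only if $T/N\to0$. Its order is exactly $\sqrt{T/N}$ for theta neurons with Lorentzian currents. The same is true for Kuramoto oscillators whose frequencies have a finite moment of order greater than one. For Lorentzian frequencies, our upper and lower bounds differ by the factor $\log(eN/T)$.

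The gain over the logarithmic horizon has a simple origin. Sensitivity to the parameter can grow like $e^{CT}$, but polynomial approximation in $\eta$ also converges exponentially. A degree proportional to $T$ therefore suffices, and the sampling error depends only on that degree.

The input in Theorem 5 is tailored to the sample. It shows that no estimate valid for all inputs can reach beyond times of order $N$, even if the inputs are as weak as finite-size fluctuations. It does not show that a given autonomous network escapes at that time, and stable regimes may persist much longer. We have not treated instantaneous $\delta$-synapses or unbounded additional parameters, and we do not know whether Theorem 4 needs a logarithmic loss.
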